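\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\bL}{\mathbf L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\title{The broken sample problem: Exact error exponents\\ and limiting risk under a Lindeberg condition}
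\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two samples of sizes $n\ge m$ are observed without their pairing, and one must decide whether they are dependent. Jiao, Wu and Xu determined, for a fixed joint law and proportional sizes, when the error probability can tend to zero. We determine its size. For arbitrary $n\ge m\to\infty$ and arbitrary joint laws depending on $n$, we give an explicit first-order formula for the logarithm of the Hellinger transform of the problem. The only hypothesis is a Lindeberg condition, without which the formula can fail. No moment condition or spectral gap is needed. The formula yields the optimal error exponent with its exact constant when the error vanishes, and the limiting error when it does not.
\end{abstract}

\tableofcontents

\section{Introduction}

When two files describe the same individuals but share no identifier, the most basic question is whether any dependence between them can be seen at all. The model goes back to DeGroot, Feder and Goel~\cite{DFG}.

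\begin{definition}[Broken sample detection]
Let $\sP_{X,Y}$ be a known law on $\cX\times\cY$, which may depend on $n$. We observe $X_1,\dots,X_n$ i.i.d.\ from $\sP_X$ and $Y_1,\dots,Y_m$ i.i.d.\ from $\sP_Y$, where $\alpha=m/n\le1$. Under $\PP_0$ the two samples are independent. Under $\PP_1$ a hidden injection $\pi:[m]\to[n]$ is drawn uniformly. Given $\pi$, the pairs $(X_{\pi(i)},Y_i)$ are i.i.d.\ from $\sP_{X,Y}$ and independent of the other $X$'s.
\end{definition}

The smallest sum of the two error probabilities is $\sR=1-\mathrm{TV}(\PP_0,\PP_1)$, and \emph{strong detection} means $\sR\to0$.

\begin{example}[Gaussian model]\label{ex:g}
$X$ and $Y$ are jointly Gaussian standard vectors in $\mathbb R^d$ with $\E XY^\top=\rho I$, where $0<\rho<1$.
\end{example}

\begin{example}[Clayton copula]\label{ex:c}
$(X,Y)$ has density $2xy/(x+y-xy)^3$ on $[0,1]^2$. This law has uniform marginals, lower tail dependence and infinite $\chi^2$-information.
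\end{example}

For a fixed law and fixed $\alpha$, Jiao, Wu and Xu~\cite[Theorem 2]{JWX} proved that $\sR\to0$ if and only if the $\chi^2$-information $I_{\chi^2}$ is infinite, or $\alpha=1$ and the maximal correlation is $1$. This settled a conjecture of Bai and Hsing~\cite{BH}. Their proof quantizes the law and applies the central limit theorem, so it gives no rate. For laws depending on $n$, their positive results need moment conditions.

We compute the \emph{Hellinger transform}
\[
A_s=\int(d\PP_1)^s(d\PP_0)^{1-s},\qquad 0<s<1,
\]
which governs both the error exponent and the limiting risk. Theorem~\ref{thm:main} states that
\[
-\log A_s=(1+o(1))\,\Gamma_s+o(1).
\]
Here $\Gamma_s$ is an explicit sum of a Poisson term, which depends on the law of the pair likelihood ratio $L$, and a spectral term, which depends on the singular values of the kernel $L/(1+L/n)$. The threshold of~\cite{JWX} follows from it (Remark~\ref{rem:jwx}). Table~\ref{tab} lists some other consequences.

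\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Model ($m=\alpha n$) & \cite{JWX} & This work\\ \hline
Fixed law, $m=n$, $I_{\chi^2}<\infty$, $r\ge1$ & $\sR\to0$ & $\sR=n^{-r/2+o(1)}$\\ \hline
Clayton copula & $\sR\to0$ & $\sR=n^{-c(\alpha)+o(1)}$, $c(\alpha)$ explicit\\ \hline
Gaussian, $d\to\infty$, $\rho^2d\to c$ & $\sR=\Omega(1)$ & $\sR\to2\PP\{N(0,1)>\frac12\sqrt{\alpha(e^c-1)}\}$\\ \hline
Gaussian, $1\ll\rho^2d\le(\frac23-\eps)\log n\ll d$ & $\sR\to0$ & $\log(1/\sR)\sim\frac\alpha8(1-\rho^2)^{-d}$\\ \hline
\end{tabular}
\caption{Consequences of Theorem~\ref{thm:main}. In the first row, $r$ is the number of nontrivial singular values equal to $1$.}\label{tab}
\end{table}

\subsection{Notation}
Constants $c,C>0$ may depend on $s$ and change from line to line. Subscripts indicate further dependence. We write $\|\cdot\|$ for $L_2$ and operator norms, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $\preceq$ for the positive semidefinite order. We often use the entropy inequality
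\begin{equation}\label{eq:ent}
\E_QG\le\KL(Q\|P)+\log\E_Pe^G .
\end{equation}

\subsection{Organization}
Section~\ref{sec:rel} discusses earlier work and Section~\ref{sec:main} states the results. Section~\ref{sec:poi} solves a Poisson version of the problem, which suffices when $\alpha$ stays away from $1$. For $\alpha\to1$, Sections~\ref{sec:low} and~\ref{sec:up} prove the lower and upper bounds on $A_s$. Section~\ref{sec:disc} lists open problems. The appendices contain auxiliary lemmas and the proofs of the corollaries.

\section{Related work}\label{sec:rel}

\subsection{Detection thresholds and error bounds}
The Gaussian model is studied in~\cite{KN,Tam,EH}, and general product laws in~\cite{PH}. These papers bound the errors of particular tests and give second-moment converses. The sharp Gaussian and Bernoulli thresholds for proportional sizes are in~\cite{JWX}. The sequel~\cite{GWX} treats an unknown linear dependence.

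\subsection{Limit laws}
For a fixed law with $I_{\chi^2}<\infty$, maximal correlation below $1$ and $m=n$, Bai and Hsing~\cite{BH} found the limit law of the likelihood ratio. This is the closest earlier result. In their setting $\Gamma_s$ is bounded and purely Gaussian. Related determinants appear for permanents~\cite{McC}, Schr\"odinger bridges~\cite{HLP} and permutation mixtures~\cite{HNW}. Our Poisson term has the form familiar from sparse mixtures~\cite{Ing}.

\subsection{Tools}
We use the monomer--dimer recursion of Heilmann and Lieb~\cite{HL} and a known coupling bound for random matchings (see~\cite{CG}). The second-moment computation in Lemma~\ref{lem:deg} extends those of~\cite{BH,JWX}. The use of the Brascamp--Lieb inequality for anti-concentration follows~\cite{Ball,RV}.

\section{Main results}\label{sec:main}

Let $\sQ=\sP_X\otimes\sP_Y$, and let $L$ be the $\sQ$-density of the absolutely continuous part of $\sP_{X,Y}$. Then $A_s=\E_0\bL^s$, where $\bL=\E_\pi\prod_{i\le m}L(X_{\pi(i)},Y_i)$. Put
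\[
\tilde L=\frac{L}{1+L/n},\qquad
\kappa(x)=\alpha\Big(1-\int\tilde L(x,y)\,d\sP_Y(y)\Big),\qquad
\kappa(y)=1-\int\tilde L(x,y)\,d\sP_X(x),
\]
\[
D=n\,\E\kappa(X)=m\,\E\kappa(Y),\qquad V=n\,\E\kappa(X)^2+m\,\E\kappa(Y)^2 .
\]
If $\sP_{X,Y}\ll\sQ$, then $D=\alpha\E_\sQ[L^2/(1+L/n)]$ is a truncated version of $\alpha(1+I_{\chi^2})$. The number $\kappa\in[0,1]$ is the share of $D$ carried by one record.

Let $\cL,\tilde\cL:L_2(\sP_Y)\to L_2(\sP_X)$ be the operators with kernels $L,\tilde L$. Let $\lambda_0\ge\lambda_1\ge\cdots$ be the (min--max) singular values of $\cL$, and $\sigma_0\ge\sigma_1\ge\cdots$ those of $\sqrt\alpha\,\tilde\cL$. Define
\[
\phi_s(u)=1+su-(1+u)^s,\qquad
g_s(\sigma)=\frac12\log\frac{1-(1-s)^2\sigma^2}{(1-\sigma^2)^{1-s}},
\]
\[
h_s(\sigma)=g_s(\sigma)-\frac{s(1-s)}2\sigma^2=\sum_{j\ge2}\frac{(1-s)-(1-s)^{2j}}{2j}\,\sigma^{2j}.
\]
Here $e^{-g_s(\sigma)}$ is the Hellinger transform for one Gaussian pair with correlation $\sigma$. Finally, set
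\begin{align}
\Gamma_s&=nm\,\E_\sQ\Big[1+\frac sn-\Big(1+\frac Ln\Big)^s\Big]-\frac{s(1-s)}2\,\alpha+\sum_{i\ge1}h_s(\sigma_i),\label{eq:Gamma}\\
K&=1+D-\sum_{i\ge1}\log(1-\sigma_i^2).\notag
\end{align}
If $\sP_{X,Y}\ll\sQ$, the first term of $\Gamma_s$ is $nm\,\E_\sQ\phi_s(L/n)$. Since $\phi_s(u)\asymp u^2/(1+u)$, we always have $1+\Gamma_s\asymp K$.

\subsection{General distribution}

\begin{theorem}\label{thm:main}
Let $n\ge m\to\infty$, and let $\sP_{X,Y}$ be any sequence of laws satisfying the Lindeberg condition
\begin{equation}\label{eq:L}
V=o(K).
\end{equation}
Then $-\log A_s=\Gamma_s+o(K)$ for every fixed $s\in(0,1)$.
\end{theorem}

\begin{corollary}\label{cor:risk}
Assume the hypotheses of Theorem~\ref{thm:main}.
\begin{itemize}
\item[(a)] If $K\to\infty$, then $\log(1/\sR)\sim\sup_{0<s<1}\Gamma_s$.
\item[(b)] If $\Gamma_s\to\Gamma_s^*<\infty$ for all $s\in(0,1)$, then $e^{-\Gamma^*_s}$ has an analytic extension $A^*_s$ to $0<\operatorname{Re}s<1$, and
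\[
\sR\to\frac1{2\pi}\int_{\mathbb R}\frac{A^*_{1/2+\mathrm it}}{1/4+t^2}\,dt>0 .
\]
\end{itemize}
\end{corollary}

\begin{remark}\label{rem:L}
Condition~\eqref{eq:L} holds whenever $\sup\kappa\to0$. For laws with a density, Jensen's inequality also gives
\begin{equation}\label{eq:V}
V\le2\alpha\,\E_\sQ[L^2\min(1,L/n)].
\end{equation}
The condition cannot be relaxed to $V\le\eps K$ for any fixed $\eps>0$. Indeed, let $X$ be atomless. Let $Y=X$ with probability $\theta$, and let $Y$ be an independent copy otherwise. Then $\limsup V/K\le2\theta$ and $\Gamma_s=s\theta m+O(1)$, whereas $-\log A_s=sm\log\frac1{1-\theta}$.
\end{remark}

\subsection{Fixed distribution and the Gaussian model}

In this subsection $m=\lfloor\alpha_0n\rfloor$ for a fixed $\alpha_0\in(0,1]$.

\begin{corollary}\label{cor:fixed}
(a) For a fixed law with $I_{\chi^2}<\infty$ and $\lambda_r=1>\lambda_{r+1}$, where $r\ge1$, and for $m=n$, we have $\sR=n^{-r/2+o(1)}$.

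(b) In Example~\ref{ex:c}, $\sR=n^{-c(\alpha_0)+o(1)}$, where
\[
c(\alpha_0)=\sup_{0<s<1}\frac1{2\pi}\int_{\mathbb R}g_s\Big(\sqrt{\alpha_0}\,\frac{\pi(1/4+t^2)}{\cosh\pi t}\Big)dt .
\]
\end{corollary}

\begin{remark}\label{rem:jwx}
For a fixed law with $I_{\chi^2}<\infty$, \eqref{eq:V} gives $V\to0$. Hence $-\log A_s\to\sum_{i\ge1}g_s(\sqrt{\alpha_0}\lambda_i)$, which is finite exactly when $\alpha_0\lambda_1^2<1$. This sum is at least $\frac{s(1-s)}2\alpha_0I_{\chi^2}$. Applying this to finite quantizations shows that $A_s\to0$ when $I_{\chi^2}=\infty$. This recovers~\cite[Theorem 2]{JWX}.
\end{remark}

\begin{corollary}\label{cor:gauss}
Consider Example~\ref{ex:g}.
\begin{itemize}
\item[(a)] If $d$ is fixed, $\rho\to1$ and $(1-\rho)\log n\to\infty$, then
\[
\log\frac1\sR\sim\frac{(1-\rho)^{-d}}{(d-1)!}\sup_{0<s<1}\int_0^\infty g_s(\sqrt{\alpha_0}\,e^{-t})\,t^{d-1}dt .
\]
\item[(b)] If $d\to\infty$ and $\rho^2d\to c<\infty$, then $\sR\to2\PP\{N(0,1)>\frac12\sqrt{\alpha_0(e^c-1)}\}$.
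\item[(c)] Let $d\gg\log n$, $\rho^2d\to\infty$ and $\rho^2d/\log n\to\theta$. If $\theta<2/3$, then $\log(1/\sR)\sim\frac{\alpha_0}8(1-\rho^2)^{-d}$. If $2/3<\theta<2$, then, with $p=\frac1\theta+\frac12$ and $\mathrm B$ the beta function,
\[
\log\frac1\sR\sim nm\,\sQ\{L>n\}\sup_{0<s<1}\frac{s(1-s)}{p-1}\,\mathrm B(2-p,p-s)=n^{1-(2-\theta)^2/(8\theta)+o(1)} .
\]
\end{itemize}
\end{corollary}

\section{The Poisson model}\label{sec:poi}

\subsection{Setup}

Fix $s$. It suffices to prove Theorem~\ref{thm:main} along some subsequence of any given subsequence, so we pass to subsequences freely.

We may assume that $\cX$ and $\cY$ are finite. To see this, fix $n$ and take increasing finite product partitions generating a $\sigma$-field for which $d\sP_{X,Y}/d(\sP_{X,Y}+\sQ)$ is measurable. The quantized densities have mean one and converge to $L$ $\sQ$-a.s. Hence $A_s,\Gamma_s,K,V$ all converge, because $s$-th powers are uniformly integrable, $\tilde L\le n$, and $\sigma_0\le n/(n+1)$ by Lemma~\ref{lem:spec}(a) below. Moreover $A_s>0$ for large $n$, since $L=0$ violates~\eqref{eq:L}.

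A \emph{Poisson model} consists of a measure $\mu$ on $\cX\sqcup\cY$ and a symmetric kernel $w\ge0$, vanishing on $\cX^2$ and $\cY^2$, with $a(x):=\int w(x,y)\,d\mu(y)\le1$. Under the null, $\eta$ is a Poisson process of intensity $\mu$. Under the alternative, $\eta$ is the union of two independent Poisson processes of clusters: \emph{pairs} with intensity $w\,\mu\otimes\mu$ on $\cX\times\cY$, and \emph{singles} with intensity $(1-a)\mu$. Write $\E_0$ and $\E_w$ for the two expectations. Unspecified integrals are with respect to $\mu$. The likelihood ratio is
\[
\Lambda(\eta)=e^{\frac12\iint w}\sum_{M}\ \prod_{\{x,y\}\in M}w(x,y)\prod_{x\text{ unmatched}}(1-a(x)),
\]
where $M$ ranges over matchings of the points of $\eta$.

Let $W$ and $\tilde W$ be the operators on $L_2(\mu)$ with kernels $w$ and $\tilde w=w/(1+w)$, and let $\pm\sigma_i(w)$ be the eigenvalues of $\tilde W$. Put $\kappa=\int(w-\tilde w)(\cdot,y)\,d\mu(y)$, $D(w)=\frac12\int\kappa$, $V(w)=\int\kappa^2$, and
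\[
F(w)=-\log\E_0\Lambda^s,\qquad\Gamma(w)=\frac12\iint\phi_s(w)+\sum_{i\ge0}h_s(\sigma_i(w)).
\]

The \emph{standard model} has $\mu=n\sP_X+m\sP_Y$ and $w=L/n$. For it, $\kappa,D,V,\sigma_i$ are as in Section~\ref{sec:main}. Write $\gamma_i=1-\sigma_i$, $T=\cL^*\cL$ and $\tilde T=\tilde\cL^*\tilde\cL$, and let $f_i$ be orthonormal with $\tilde Wf_i=-\sigma_if_i$. Let $\bL_{p,q}$ and $A(p,q)$ denote $\bL$ and $A_s$ for sample sizes $p\ge q$. The next two lemmas are proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:spec}
In the standard model:
\begin{itemize}
\item[(a)] $\sum_i\sigma_i^2\le D$ and $\sqrt\alpha(1-D/m)\le\sigma_0\le\sqrt\alpha\frac n{n+1}$. Hence $c\le\frac{n\gamma_0}{1+n-m}\le C(1+D)$.
\item[(b)] $I-T\preceq2(I-\tilde T)$ and $\gamma_i\ge(1-\lambda_i)/2$.
\item[(c)] $\|W^j\tilde W-\tilde W^{j+1}\|_\HS\le j\sqrt V$ for $j\ge1$.
\item[(d)] $\sum_{\sigma_i\ge1/2}f_i(x)^2\le4\kappa(x)$ and $\sum_{\sigma_i\ge1/2}f_i(x)^2/\gamma_i\le64$ for every $x$.
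\item[(e)] Under \eqref{eq:L}, $K=o(m)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:mono}
$A(p,q)$ is nondecreasing in $p$ and nonincreasing in $q$. If $p\ge n/2$, then $A(p,q)\ge(1-4D/m)\,A(p-1,q-1)$.
\end{lemma}

\subsection{The cavity computation}

\begin{proposition}\label{prop:poi}
Consider Poisson models with $a\le1-c_0$ on $\cX$ for a fixed $c_0>0$. If $1+D(w)=O(K)$ and $V(w)=o(K)$ for some numbers $K$, then $F(w)=\Gamma(w)+o(K)$.
\end{proposition}

\begin{proof}
Write $D=D(w)$. In Steps 1--4 we assume $a\le1-b$ on \emph{both} sides, and constants may depend on $b$. Step 5 removes this assumption.

\emph{Step 1: Identities.} Let $\av{G}=\E_0[\Lambda^sG]/\E_0\Lambda^s$ and $\nabla_yG=G(\eta+y)-G(\eta)$. Define
\[
r_x=\frac{\Lambda(\eta+x)}{\Lambda(\eta)},\qquad u_x=r_x-1,\qquad v_x=1-r_x^{s-1},\qquad p_z=\frac1{r_z(\eta-z)}\quad(z\in\eta).
\]
Expanding according to the partner of $x$ gives
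\begin{equation}\label{eq:rec}
r_x=1-a(x)+\sum_{z\in\eta}w(x,z)p_z\ge b,\qquad
\nabla_yr_x=\frac{w(x,y)}{r_y}+\sum_{z\in\eta}w(x,z)\nabla_yp_z .
\end{equation}
Mecke's formula becomes $\av{\sum_{z\in\eta}G(z,\eta-z)}=\int\av{r_z^sG(z,\eta)}\,d\mu(z)$. With \eqref{eq:rec}, it yields
\begin{equation}\label{eq:sd}
\av{(u_x+(Wv)_x)\,G}=\int w(x,y)\av{r_y^{s-1}\nabla_yG}\,d\mu(y).
\end{equation}
Taking $G=1$ shows $\av{r_x}\le C$.

Moving $w$ in a direction $w'$ adds pairs and removes singles. So the derivative of $\E_wG$ is $\frac12\iint w'\,\E_w\nabla_x\nabla_yG$. The derivative of $\E_0\Lambda^s$ is $s$ times this with $G=\Lambda^{s-1}$, whence
\begin{equation}\label{eq:der}
\partial_{w'}F=\frac s2\iint w'(x,y)\av{r_y^{s-1}\nabla_yv_x-v_xv_y}.
\end{equation}
Differentiation is legitimate because the space is finite and $\Lambda^{-1}\le b^{-|\eta|}$. Let $\Phi(r)=(r-1)(1-r^{s-1})$, so that $\Phi(r_x)=u_xv_x$. By \eqref{eq:sd} with $G=v_x$,
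\begin{equation}\label{eq:rad}
t\,\partial_tF(tw)=\frac s2\int\av{\Phi(r_x)}\,d\mu(x),
\end{equation}
where the right side is computed for the kernel $tw$. The function $\Phi$ is convex and nonnegative, and $\Phi(r)\asymp\min((r-1)^2,|r-1|)$ on $[b,\infty)$. It satisfies
\begin{equation}\label{eq:dual}
r^s\Phi(1/r)=\Phi(r),\qquad\Phi(r^{s-1})=(1-r^{s-1})(r^{(1-s)^2}-1)\le\Phi(r).
\end{equation}

\emph{Step 2: A priori bounds.} Let $m_z(\eta)=(1-a(z))p_z$ be the probability that $z$ is unmatched in the random matching with the weights in $\Lambda$. We claim that
\[
\sum_{z\in\eta}|m_z(\eta+y)-m_z(\eta)|\le1-m_y(\eta+y).
\]
Condition on the partner of $y$. If there is none, the rest is the random matching of $\eta$. If the partner is $x$, the rest is the random matching of $\eta-x$. By induction the corresponding sum is then at most $m_x(\eta)+(1-m_x(\eta))=1$. This proves the claim. Hence $\sum_z|\nabla_yp_z|\le1/b$. Using \eqref{eq:rec} and the symmetry $r_y\nabla_yr_x=r_x\nabla_xr_y$, we get
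\begin{equation}\label{eq:sum}
\Big|\nabla_yr_x-\frac{w(x,y)}{r_y}\Big|\le C\max_{z\in\eta}w(x,z),\quad
\int|\nabla_yr_x|\,d\mu(x)\le C,\quad
\int|\nabla_yr_x|\,d\mu(y)\le Cr_x .
\end{equation}

Let $\Psi\in\{\Phi,\Phi^2\}$. Convexity gives $\Psi(r_x)\le\Psi(1-(Wv)_x)+\Psi'(r_x)(u_x+(Wv)_x)$. Also $1-(Wv)_x$ is an average of $1$ and the numbers $r_y^{s-1}$. Jensen's inequality, \eqref{eq:dual} and \eqref{eq:sd} give
\begin{equation}\label{eq:lyap}
\av{\Psi(r_x)}\le\int w(x,y)\av{\Psi(r_y)}\,d\mu(y)+C\int w(x,y)\av{|\nabla_y\Psi'(r_x)|}\,d\mu(y).
\end{equation}
Suppose that $\max\kappa\le\eps^8$, and put $\omega_x=\min(1,\max_{z\in\eta}w(x,z))$. Mecke's formula gives $\av{\omega_x^2}\le C\kappa(x)$. Since $\Phi'$ is bounded and Lipschitz on $[b,\infty)$, for $\Psi=\Phi$ the last term of \eqref{eq:lyap} is at most $C(\kappa(x)+\av{\omega_x})\le C\eps^4$. Maximizing over $x$ and using $a\le1-b$ gives $\av{\Phi(r_x)}\le C\eps^4$. Therefore
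\begin{equation}\label{eq:small}
\av{|u_x|}+\av{\omega_x}\le C\eps^2\qquad\text{for all }x.
\end{equation}

\emph{Step 3: Small kernels.} Suppose $w\le\eps$ and $\max\kappa\le\eps^8$, with $\eps$ small. We show that
\begin{equation}\label{eq:light}
F(w)=\tr\Big[\tfrac12\log(I+(1-s)W)-\tfrac{1-s}2\log(I+W)\Big]+O(\sqrt\eps\,\|W\|_\HS^2).
\end{equation}
Now $|\nabla_yr_x|\le C\eps$. Consider the operators with kernels
\[
G_1(y,z)=\av{r_y^{s-1}\nabla_yr_z},\qquad G_2(y,z)=\av{r_y^{s-1}\,r_z(\eta+y)^{s-2}\,\nabla_yr_z}.
\]
Apply Mecke's formula to the sum in the second identity of \eqref{eq:rec}, and use $r_z\,r_y(\eta+z)=r_y\,r_z(\eta+y)$. This gives
\[
G_1=HW,\qquad H=\operatorname{diag}\av{r_y^{s-2}}-G_2 .
\]
We have $|G_1-G_2|(y,z)\le C\av{|\nabla_yr_z|\min(1,|u_z|+\eps)}$. By \eqref{eq:sum} and \eqref{eq:small}, its integral over $z$ is $O(1)$ and its integral over $y$ is $O(\eps)$. Schur's test gives $\|G_1-G_2\|=O(\sqrt\eps)$. Since $H(I+W)=\operatorname{diag}\av{r_y^{s-2}}+G_1-G_2$, we obtain
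\begin{equation}\label{eq:H}
\|H-(I+W)^{-1}\|=O(\sqrt\eps).
\end{equation}

Put $S_1=\int\av{u_x^2}$ and $S_2=\int\av{\Phi(r_x)^2}$. By \eqref{eq:sum}, the kernel $G_3(y,z)=\av{|\nabla_yr_z|}$ has bounded operator norm. By \eqref{eq:rec} and Mecke's formula, $G_3\le C(W+G_3W)$ entrywise. Thus $\iint wG_3\le C\|W\|_\HS^2$. For $\Psi=\Phi^2$ we have $|\Psi''(r)|\le C(r-1)^2$ on $[b,\infty)$, so
\[
|\nabla_y\Psi'(r_x)|\le C\eps u_x^2+C\eps^2|\nabla_yr_x|.
\]
Integrating \eqref{eq:lyap} now gives $S_2\le C\eps(S_1+\|W\|_\HS^2)$.

With $G=u_{x'}$, identity \eqref{eq:sd} reads $\av{(u+Wv)\otimes u}=WG_1=WHW$. Since $|v_x-(1-s)u_x|\le C\Phi(r_x)$, the Cauchy--Schwarz inequality gives
\[
S_1=\tr\big[(I+(1-s)W)^{-1}WHW\big]+O(\sqrt{S_1S_2}),\qquad
\int\av{\Phi(r_x)}=(1-s)S_1+O(\sqrt{S_1S_2}).
\]
For small $\eps$, the first relation forces $S_1\le C\|W\|_\HS^2$. By \eqref{eq:H},
\[
\frac s2\int\av{\Phi(r_x)}=\frac{s(1-s)}2\tr\big[W^2(I+W)^{-1}(I+(1-s)W)^{-1}\big]+O(\sqrt\eps\,\|W\|_\HS^2).
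\]
Apply this to $tw$ and integrate \eqref{eq:rad} over $0<t\le1$ to get \eqref{eq:light}.

\emph{Step 4: General kernels.} The set $\{\kappa>\eps^8\}$ has measure at most $\eps^{-16}V(w)=o(K)$. Set $w$ to zero on all pairs that meet it. This changes $w$ by $o(K)$ in $L_1$, and $\tilde W$ by $o(\sqrt K)$ in Hilbert--Schmidt norm. So $F$ changes by $o(K)$, because the bracket in \eqref{eq:der} is bounded. Also $\Gamma$ changes by $o(K)$, by $\phi_s(u)\le u$ and the Hoffman--Wielandt inequality. We may therefore assume $\max\kappa\le\eps^8$.

Write $w=w_1+w_2$ with $w_1=w\mathbf 1\{w\le\eps\}$. Then $\iint w_2\le4D/\eps$. For the kernel $w_1+tw_2$, and wherever $w_2(x,y)>0$, estimates \eqref{eq:sum} and \eqref{eq:small} show that the bracket in \eqref{eq:der} equals $1-(1+tw_2(x,y))^{s-1}+O(\eps^2)$. Integrating over $t\in[0,1]$,
\[
F(w)=F(w_1)+\frac12\iint\phi_s(w_2)+O(\eps D).
\]
Let $\pm\sigma_i'$ be the eigenvalues of the operator with kernel $w_1$. By \eqref{eq:light},
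\[
F(w_1)=\sum_ig_s(\sigma_i')+O(\sqrt\eps D)=\frac12\iint\phi_s(w_1)+\sum_ih_s(\sigma_i')+O(\sqrt\eps D).
\]
The kernel $|\tilde w-w_1|$ has row integrals $O(\eps)$. Hence $\sigma_i'=\sigma_i(w)+O(\eps)$, and $\sum_i|h_s(\sigma_i')-h_s(\sigma_i(w))|=O(\eps D)$. Letting $\eps\to0$ proves the proposition when $a\le1-b$.

\emph{Step 5: Removing the extra assumption.} Constants now depend on $c_0$ but not on $b$. Let $t=1-b\ge1/2$ and work with the kernel $tw$. Put
\[
I_x=\sum_{z\in\eta}w(x,z)-a(x),\qquad\psi(u)=\sqrt{1+u^2}-1,\qquad N=\int\psi(I_x)\,d\mu(x).
\]
By \eqref{eq:rec}, $r_x$ is a combination of $1$ and the $p_z$ with total weight $d_x=1+tI_x$. Jensen's inequality, Mecke's formula and \eqref{eq:dual} give
\[
\av{d_x\Phi(r_x/d_x)}\le\Big\langle\sum_{z\in\eta}w(x,z)\Phi(p_z)\Big\rangle=\int w(x,z)\av{\Phi(r_z)}\,d\mu(z).
\]
Let $B_\cX$ and $B_\cY$ be the integrals of $\av{\Phi(r_x)}$ over the two sides. By Lemma~\ref{lem:persp},
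\[
(1-\eps)B_\cX\le B_\cY+C_\eps b^{s-1}\av N,\qquad(1-\eps)B_\cY\le(1-c_0)B_\cX+C_\eps b^{s-1}\av N .
\]
Taking $\eps=c_0/4$ gives $B_\cX+B_\cY\le Cb^{s-1}\av N$. By the inequalities of Jensen and H\"older and Lemma~\ref{lem:exp},
\[
e^{-F(tw)+c(1-s)\av N}\le\E_0[\Lambda^se^{c(1-s)N}]\le e^{CD}.
\]
So \eqref{eq:rad} gives $0\le\partial_tF(tw)\le C(1-t)^{s-1}(D+F(tw))$. As $F(tw)$ is continuous at $t=1$, Gr\"onwall's inequality yields
\[
0\le F(w)-F(tw)\le Cb^s(D+F(tw)).
\]
Finally, $\|W\|^2\le1-c_0$ implies $\Gamma(w)=O(D)$ and $\Gamma(tw)=\Gamma(w)+O(bD)$. Apply Step 4 to $tw$ and let $b\to0$.
\end{proof}

\subsection{Reduction to nearly equal sample sizes}\label{sec:red}

Call a Poisson model $w'$ \emph{$\delta$-close} if it arises from the standard model by multiplying $n\sP_X$, $m\sP_Y$ and $w$ by three constants of the form $1+O(\delta)$. Then $D(w')\asymp D$ and $V(w')\asymp V$. The term $\frac12\iint\phi_s$ changes by $O(\delta D)$, and $\sigma_i(w')=\sigma_i+O(\delta)$ by Weyl's inequality. Hence, for $\delta$ small compared with $\beta$,
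\begin{equation}\label{eq:close}
\sum_{\gamma_i>\beta}|h_s(\sigma_i(w'))-h_s(\sigma_i)|\le C_\beta\delta D.
\end{equation}
If the model has no singles in $\cY$, conditioning on the numbers $p,q$ of points on the two sides gives
\begin{equation}\label{eq:mix}
e^{-F(w')}=\sum_{p\ge q}\omega(p,q)A(p,q),\qquad\omega=\pi_0^{1-s}\pi_1^s,
\end{equation}
where $\pi_0,\pi_1$ are the two laws of $(p,q)$. By H\"older's inequality, a set $B$ has total weight at most $\pi_0(B)^{1-s}\pi_1(B)^s$.

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\limsup\alpha<1$]
Take $n'=(1\pm\delta)n$ and $m'=(1\mp\delta)m$, with intensities $n'\sP_X,m'\sP_Y$ and kernel $w_\pm=L/n'$. The total weight $\Omega_\pm$ in \eqref{eq:mix} is the value of $e^{-F}$ for $L\equiv1$. Proposition~\ref{prop:poi} therefore gives $-\log\Omega_\pm=g_s(\sqrt\alpha)+O(\delta)+o(1)$. Together with \eqref{eq:close} and $\sigma_0=\sqrt\alpha+o(1)$, it also gives
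\[
F(w_\pm)=\Gamma_s+g_s(\sqrt\alpha)+O(\delta K)+o(K).
\]
By Lemma~\ref{lem:mono} and Poisson tail bounds,
\[
e^{-F(w_+)}\ge(\Omega_+-e^{-c_\delta m})A(n,m),\qquad e^{-F(w_-)}\le\Omega_-A(n,m)+e^{-c_\delta m}.
\]
Since $K=o(m)$, letting $\delta\to0$ completes the proof.
\end{proof}

From now on $\alpha\to1$. The case of bounded $K$ is settled in Section~\ref{sec:deg}. When $K\to\infty$, we isolate the singular values near $1$ as follows. Put
\[
E_\beta=\frac12\sum_{i\ge1:\,\gamma_i\le\beta}\log\frac1{\gamma_i}.
\]
Along a subsequence, $E_{1/l}/K$ converges for every integer $l\ge2$. Since $\gamma_0\to0$, we can choose $\beta_n\ge\gamma_0$ tending to $0$ so slowly that
\begin{equation}\label{eq:plateau}
\lim_{\beta\to0}\limsup_{n\to\infty}\,(E_\beta-E_{\beta_n})/K=0 .
\end{equation}
Call $i\ge0$ \emph{soft} if $\gamma_i\le\beta_n$. The number $\nu$ of soft indices is at most $1+CK/\log(1/\beta_n)=o(K)$. Define
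\[
\cE=\frac12\sum_{i\text{ soft}}\log\frac1{\gamma_i},\qquad
\Gamma^\circ=\Gamma_s-(1-s)E_{\beta_n},\qquad
\Omega=\Big(\frac{1+n-m}n\Big)^{(1-s)/2}.
\]
By Lemma~\ref{lem:spec}(a),
\begin{equation}\label{eq:split}
\Gamma^\circ+(1-s)\cE=\Gamma_s-\log\Omega+o(K).
\end{equation}

Write $o_\delta(K)$ for a quantity whose ratio to $K$ tends to $0$ when first $n\to\infty$ and then $\delta\to0$. Every $\delta$-close model with $a\le1-c\delta^2$ on $\cX$ satisfies
\begin{equation}\label{eq:bulk}
F(w')=\Gamma^\circ+o_\delta(K).
\end{equation}
Indeed, $F(w')=\Gamma(w')+o(K)$ by Proposition~\ref{prop:poi}. Soft indices contribute at most $C_\delta\nu$ to $\Gamma(w')$ and $O(\nu)$ to $\Gamma^\circ$. Indices with $\beta_n<\gamma_i\le\beta$ contribute $O(E_\beta-E_{\beta_n})$ to both, because $1-\sigma_i(w')\ge\max(\gamma_i-C\delta,c\delta^2)\ge c\gamma_i^2$. The remaining indices are covered by \eqref{eq:close}, and \eqref{eq:plateau} gives the claim.

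\section{Proof of lower bounds}\label{sec:low}

We must show that the last few $Y$'s carry no information beyond what the soft indices account for. To do so we hide each of them in a short list of decoys. A low-degree approximation shows that this barely changes $A_s$. The lists, in turn, are so weakly informative that deleting them costs only the soft contribution. After deletion, \eqref{eq:bulk} applies.

\subsection{A low-degree approximation}\label{sec:deg}

Let $\Theta$ be the kernel $\tilde L$ centered in both variables, viewed also as an operator. On mean-zero functions, $I-\alpha\Theta^*\Theta$ dominates the compression of $B=I-\alpha\tilde T$. That compression has determinant $\det B\cdot(1,B^{-1}1)\ge\det B/(1,B1)$. By Lemma~\ref{lem:spec}(a), $(1,B1)\le1-\alpha(1-D/m)^2\le C(1+D)\gamma_0$. Hence
\begin{equation}\label{eq:det}
\det(I-\alpha\Theta^*\Theta)\ge e^{-CK}.
\end{equation}

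\begin{lemma}\label{lem:deg}
Let $Y^\circ$ be jointly distributed with $Y\sim\sP_Y$, and define $\cN$ by $(f,\cN f)=\E\operatorname{Var}(f(Y)\mid Y^\circ)$. Suppose $\alpha\ge1/2$ and $\cN\preceq J(I-\alpha\Theta^*\Theta)$. For every $R\ge2$ there is $\delta_0=\delta_0(J,R)>0$ with the following property.

Let $m/2\le q\le m$, $p=q+n-m$ and $k\le\delta_0m$. Under the null, attach variables $Y_1^\circ,\dots,Y_k^\circ$ to $Y_1,\dots,Y_k$ independently. Then for each integer $d\ge0$ there is a function $G$ with
\[
\E_0|\bL_{p,q}-G|\le e^{CK}R^{-d-1}
\]
which is a sum of terms each involving at most $d$ of $Y_1,\dots,Y_k$. The terms may depend arbitrarily on all other variables, and $C$ is absolute.
\end{lemma}

\begin{proof}
For $z\in\mathbb C$, form $\bL^{(z)}$ from $\bL_{p,q}$ by replacing the column $L(\cdot,Y_l)$, for each $l\le k$, with
\[
(1-z)\E[L(\cdot,Y_l)\mid Y_l^\circ]+zL(\cdot,Y_l).
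\]
Let $G$ be the sum of the coefficients of $1,z,\dots,z^d$. By Cauchy's estimates it suffices to show $\E_0|\bL^{(z)}|\le e^{CK}$ for $|z|=R$.

Write $L=1+\Theta+\Xi$. Then $\Xi$ is the doubly centered version of $L-\tilde L$, so $\E_\sQ|\Xi|\le4D/m$. Column $l$ of $\bL^{(z)}$ splits accordingly as $1+\Theta_l+\Xi_l$, with $\E|\Xi_l|\le12RD/m$ for $l\le k$. Expand in the set $U$ of columns that use $\Xi_l$, and condition on $\pi|_U$. By independence,
\begin{equation}\label{eq:heavy}
\E_0|\bL^{(z)}|\le\sum_{U\subset[q]}\|\bL_U\|\prod_{l\in U}\E|\Xi_l| .
\end{equation}
Here $\bL_U=\E_\pi\prod_{l\notin U}(1+\Theta_l(X_{\pi(l)}))$ has $p'=p-|U|$ rows and $q'=q-|U|\le\alpha p'$ columns.

The random function $\Theta_l$ is centered. Its covariance operator $T_l$ is $B_0=\Theta\Theta^*$ for $l>k$, and $B_0+B_1$ for $l\le k$, where $B_1=(R^2-1)\Theta\cN\Theta^*$. The terms $\E_\pi\prod_{l\in S}\Theta_l(X_{\pi(l)})$ are orthogonal for different sets $S$. In the squared norm of one term, only pairs of injections with the same range contribute. So for $|S|=i$ the squared norm is $\binom{p'}i^{-1}\tr[\Pi_i\bigotimes_{l\in S}T_l]$, where $\Pi_i$ projects onto symmetric tensors. Sum over $S$ and sort by the number $j$ of factors $B_1$. Since
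\[
\binom kj\binom{q'-j}{i-j}\Big/\binom{p'}i\le\binom ij\Big(\frac k{p'}\Big)^j\alpha^{i-j},
\]
we get
\[
\|\bL_U\|^2\le\sum_{i\ge0}\tr\big[\Pi_i(\alpha B_0+\tfrac k{p'}B_1)^{\otimes i}\big].
\]
Recall that $\sum_i\tr[\Pi_iB^{\otimes i}]=\det(I-B)^{-1}$ for $0\preceq B\prec I$.

If $|U|\le q/2$ and $\delta_0$ is small, then $\frac k{p'}B_1\preceq\alpha B_0(I-\alpha B_0)$. In that case $\|\bL_U\|^2\le\det(I-\alpha B_0)^{-2}$. If $|U|>q/2$, use $T_l\preceq R^2B_0$ for $l\le k$ to get $\|\bL_U\|^2\le R^{2k}\det(I-\alpha B_0)^{-1}$, and note that $R^k\le2^{|U|}$. By \eqref{eq:det}, $\|\bL_U\|\le2^{|U|}e^{CK}$ in both cases. So \eqref{eq:heavy} is at most $e^{CK}\prod_l(1+2\E|\Xi_l|)\le e^{CK+CD}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\alpha\to1$ and $K=O(1)$]
Take $Y^\circ$ constant. By \eqref{eq:det}, Lemma~\ref{lem:deg} applies with $J=O(1)$. For $d=0$, $q=m$ and $k=\lfloor\delta m\rfloor$, its proof gives $G=\bL_{n,m-k}$. Thus $|A(n,m)-A(n,m-k)|\le CR^{-s}$ for $\delta\le\delta_0$. The case already proved gives $-\log A(n,m-k)=\Gamma_s+O(\delta)+o(1)$. Let $\delta\to0$ and then $R\to\infty$.
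\end{proof}

\subsection{The lower bound for unbounded $K$}

Let $\alpha\to1$ and $K\to\infty$. We prove that $A(n,m)\ge e^{-\Gamma_s-o(K)}$.

Fix a large integer $j$. Given $Y$, obtain $Y^\circ$ by running $j$ steps of the reversible Markov chain $T$. The \emph{list} of $Y$ is $\hat Y=(Y^\circ,Y^1,\dots,Y^j)$. One uniformly chosen entry $Y^l$ equals $Y$, and the others are drawn independently from the law of $Y$ given $Y^\circ$. Given $\hat Y$, the position of $Y$ is uniform. By Lemma~\ref{lem:spec}(b),
\begin{equation}\label{eq:N}
\cN=I-T^{2j}\preceq4j(I-\alpha\tilde T).
\end{equation}
Both $\cN$ and $\Theta$ annihilate constants, so Lemma~\ref{lem:deg} applies with $J=4j$. Write $o_*(K)$ for a quantity whose ratio to $K$ tends to $0$ when $n\to\infty$, then $\delta\to0$, then $j\to\infty$.

\medskip
\emph{Step 1: A Poisson model with lists.} Let $m_1=(1-4\delta)m$ and $\tau\in[\delta^2n,\delta n]$, and put $b=\tau/n$. Let $\eta$ be the union of Poisson pairs with intensity $m_1\sP_{X,Y}$ and a Poisson process $U$ on $\cX$ with intensity $\tau\sP_X$. This is the alternative of a $\delta$-close model. Denote its likelihood ratio by $\Lambda$ and its exponent by $F(\tau)$. Its ratios satisfy $r_x\ge b$ for $x\in\cX$ wherever $\Lambda>0$.

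Now give each point of $U$, with probability $\alpha$, a partner drawn from $\sP_{Y|X}$. Let $\xi$ be the collection of lists of these partners, and let $P$ be the joint law of all clusters. Let $\Lambda^+(\eta,\xi)$ be the likelihood ratio against independent Poisson processes with the same intensities.

Let $Q$ have density proportional to $\Lambda(\eta)^{s-1}$ with respect to $P$. Then
\begin{equation}\label{eq:gibbs}
\KL(Q\|P)+(1-s)\E_Q\log\Lambda=F(\tau),
\end{equation}
and $\E_Q=\av{\cdot}$ on functions of $\eta$. We claim that $\tau$ can be chosen so that the two laws of $U$ satisfy
\begin{equation}\label{eq:QU}
\KL(Q_U\|P_U)=o_\delta(K).
\end{equation}

Let $p,q$ be the numbers of points of $\eta$ on the two sides. As functions of $\tau$, the two probabilities of $\eta$ are proportional to $e^{-\tau}\tau^{p-q}$ and $e^{-\tau}(m_1+\tau)^p$. Differentiate, and apply Mecke's formula to $U$ and to the null process. This gives
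\[
-F'(\tau)=s\frac{\av{p-q}}\tau+(1-s)\frac{\av p}{m_1+\tau}-1\ge\int\av{sr_x^{s-1}+(1-s)r_x^s-1}\,d\sP_X(x).
\]
The modified log-Sobolev inequality~\cite{Wu} states that a positive functional $G$ of a Poisson process with intensity $\mu'$ satisfies
\[
\operatorname{Ent}(G)\le\E\Big[G\int h\big(G(\cdot+x)/G\big)\,d\mu'(x)\Big],\qquad h(z)=z\log z-z+1.
\]
Apply it to $U$, conditionally on the pairs. For $r\ge\delta^2$ we have $h(r^{s-1})\le C\log(1/\delta)\,(sr^{s-1}+(1-s)r^s-1)$. Hence
\[
\KL(Q_U\|P_U)\le\tau\int\av{h(r_x^{s-1})}\,d\sP_X(x)\le-C\log(1/\delta)\,\tau F'(\tau).
\]
By \eqref{eq:bulk}, $F(\delta^2n)-F(\delta n)=o_\delta(K)$. The mean value theorem in $\log\tau$ now gives \eqref{eq:QU}. Fix this $\tau$.

\medskip
\emph{Step 2: Separating the lists.} Split the pairs that meet $U$ into \emph{good} and \emph{bad} ones according to $L=\tilde L+(L-\tilde L)$. Bad pairs have total intensity $bD$. Let $\hat P$ be the law of $(U,\xi)$ when bad pairs are replaced by independent singles on both sides. This is the alternative of a Poisson model, the \emph{small model}, with kernel $\frac1{\tau j}\sum_l\tilde L(x,y^l)$. Denote its likelihood ratio by $\hat\Lambda$ and its operator by $\hat W$.

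Along a subsequence, either $n-m=O(K)$ or $(n-m)/K\to\infty$. Call bad pairs \emph{forbidden}. In the first case, also call the partnerless points of $U$ forbidden. Their total intensity is $b(n-m)$. In both cases the forbidden clusters have total intensity $O(bK)$. Let $\mathcal A$ be the event that there are none.

The density of $P(\cdot\cap\mathcal A)$ with respect to the null is
\[
\Lambda^+_{\mathcal A}(\eta,\xi)=\Lambda(\eta)\sum_UP(U\mid\eta)\,\ell(U,\xi)\le\Lambda^+(\eta,\xi),\qquad\ell(U,\xi)=\frac{P(\xi,\mathcal A\mid U)}{P(\xi)}.
\]
We have $\ell\le e^{bD}\hat\Lambda$, by restricting $\hat P$ to outcomes without the new singles. By concavity of $x\mapsto x^s$,
\[
\E_0(\Lambda^+_{\mathcal A})^s\ge\E_P[\Lambda^{s-1}\ell^{s-1};\mathcal A]\ge e^{-CbK}\,\E_P[\Lambda^{s-1}\hat\Lambda^{s-1}\mid\mathcal A].
\]
Deleting all forbidden clusters maps $P$ to $P(\cdot\mid\mathcal A)$. Let $Q'$ be the image of $Q$ under this map. By Mecke's formula, the expected number of deletions under $Q$ is at most $b^{s-1}\cdot CbK$. Each deletion raises $\log\Lambda$ by at most $\log(1/b)$. Apply \eqref{eq:ent} with $Q'$, and then use data processing, \eqref{eq:gibbs} and \eqref{eq:bulk}. This gives
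\begin{equation}\label{eq:sep}
-\log\E_0(\Lambda^+_{\mathcal A})^s\le\Gamma^\circ+(1-s)\E_{Q'}\log\hat\Lambda+o_\delta(K).
\end{equation}
Let $\hat Q$ be the law of $(U,\xi)$ under $Q'$. Given $U$, the rest of the clusters meeting $U$ has the same law under $P$ and $Q$. Moreover, $P(\cdot\mid\mathcal A)\le e^{CbK}\hat P$ as laws of $(U,\xi)$. So \eqref{eq:QU} yields
\begin{equation}\label{eq:Qhat}
\KL(\hat Q\|\hat P)=o_\delta(K).
\end{equation}

\medskip
\emph{Step 3: The small model.} We show that
\begin{equation}\label{eq:edge}
\E_{\hat Q}\log\hat\Lambda\le\cE+o_*(K).
\end{equation}
Let $\pm\hat\sigma_i$ be the eigenvalues of $\hat W$, and put $\hat D=\sum_i\hat\sigma_i^2$. Passing from $Y$ to its list is a contraction, so $\hat\sigma_i\le\sigma_i$. Conditioning on $Y^\circ$ and using Lemma~\ref{lem:spec}(c),
\[
\hat D\le\frac Dj+\alpha^{-2j}\|W^{2j}\tilde W\|_\HS^2\le\frac Dj+C\sum_i\sigma_i^{4j+2}+o(K)\le\frac{CK}{\log j}+o(K).
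\]
The last step uses $-\log(1-x)\ge x^j\log j$. By Lemma~\ref{lem:second}, for every $\beta>0$,
\[
F_2:=\log\E_0\hat\Lambda^2=-\sum_i\log(1-\hat\sigma_i^2)\le\sum_{\gamma_i\le\beta}\log\frac1{\gamma_i}+C_\beta\hat D .
\]
By \eqref{eq:plateau}, $F_2\le2\cE+o_*(K)$. This is twice what we need. We recover the factor of two by thinning the sample with a random profile, which the thinned sample then reveals.

Let $e=(\sqrt2f_i|_\cX)_{i\text{ soft}}$, whose $\nu$ coordinates are orthonormal in $L_2(n\sP_X)$. Let $\zeta$ and $\zeta'$ be independent standard Gaussian vectors in $\mathbb R^\nu$, and put
\[
\theta=\sum_{i\text{ soft}}\zeta_ie_i/\sqrt{\gamma_i},\qquad\varpi=1+\tfrac13\tanh\theta .
\]
Under $\hat P$, keep the cluster containing $x\in U$ with probability $\frac34\varpi(x)$, and keep each single list with probability $\frac34$. Let $(U_1,\xi_1)$ be the kept points, and let $U_2=U-U_1$. Extend $\hat Q$ to all these variables by the conditional law under $\hat P$ given $(U,\xi)$. This preserves \eqref{eq:Qhat} and the law of $\zeta$.

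For $\theta\equiv0$, the pair $(U_1,\xi_1)$ follows the small model with all intensities scaled by $\frac34$. Call this the reference model. Its likelihood ratio $\Lambda_*$ again has second moment $e^{F_2}$. Given $\theta$, the processes $U_1$ and $\xi_1$ are Poisson, with intensities $\varpi$ and $\bar\varpi=1+\hat W(\varpi-1)$ relative to the reference model. Let $\ell_1(U_1)$ and $\ell_2(\xi_1)$ be their densities relative to that model. The conditional law of $\xi_1$ given $U_1$ does not depend on $\theta$.

Let $S=\E[\sum_{x\in U_1}e(x)\mid\theta]$. The map $\zeta\mapsto S$ is a diagonal scaling followed by the gradient of a strictly convex function, so it is injective. Its Jacobian matrix is
\[
\frac b4\Big(\int ee^\top\operatorname{sech}^2\theta\;n\,d\sP_X\Big)\operatorname{diag}(\gamma_i^{-1/2}).
\]
Apply Jensen's inequality to each eigenvector of the middle factor. Its log-determinant is then at least $-2\int|e|^2|\theta|\,n\,d\sP_X$, which has mean at least $-C\nu$ by Lemma~\ref{lem:spec}(d). So the density $p_S$ of $S$ satisfies
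\begin{equation}\label{eq:hS}
\E\log p_S(S)\le-\cE+C_\delta\nu .
\end{equation}
Let $\mathcal I$ be the function given by Lemma~\ref{lem:sant} for the vectors $e$ and the measure $n\sP_X$. Put
\[
\varrho=\exp\Big\{-\tfrac12\mathcal I\Big(\sum_{x\in U_1}e(x)+\zeta'-S\Big)\Big\}\Big/\int_{\mathbb R^\nu}e^{-\mathcal I/2}.
\]
As a function of $S$, this is a probability density.

Let $\imath$ denote information densities under $\hat P$, conditional on $\theta$. Then $\log\hat\Lambda=\imath(U_1,U_2;\xi)$ and $\imath(U_1;\xi_1)=\log(\Lambda_*/\ell_2)$. Therefore
\[
\log\hat\Lambda=\imath(U_2;\xi)+\big[\imath(U_1;\xi\mid U_2)-\imath(U_1;\xi_1)\big]+\log\frac{\ell_1}{\ell_2}+\log\frac{\Lambda_*\varrho}{\ell_1p_S(S)}+\log\frac1\varrho+\log p_S(S).
\]
We bound the exponential moments of the first five terms under $\hat P$.
\begin{enumerate}
\item Given $\theta$, the pair $(U_2,\xi)$ is the small model with its $\cX$-intensity multiplied by $1-\frac34\varpi\le\frac12$. By Lemma~\ref{lem:second}, the moment is at most $e^{\hat D}$.
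\item Given $\theta$, the kept and discarded clusters are independent. So the exponential of this term is $\hat P(U_1\mid\xi,U_2,\theta)/\hat P(U_1\mid\xi_1,\xi,U_2,\theta)$, whose mean is at most $1$.
\item The Poisson Laplace functional shows that $\log\E[\ell_1/\ell_2\mid\theta]$ is a sum of two integrals in the reference model. One is the integral of $(\varpi-1)^2$ over $\cX$-singles. The other is the integral of $\operatorname{Var}(\varpi\mid\hat y)/\bar\varpi(\hat y)$ over lists, where $\varpi$ is evaluated at the partner of $\hat y$ and equals $1$ if there is none. Since $\bar\varpi\ge2/3$, the sum is at most $C(\tanh\theta,(I-\hat W^2)\tanh\theta)$. This is a Dirichlet form, so it is at most $C(\theta,(I-\hat W^2)\theta)$. By \eqref{eq:N}, $(e_i,(I-\hat W^2)e_i)\le(1+4j)(1-\sigma_i^2)$. So the average over $\theta$ is at most $C_j\nu$.
\item Given $S$, the pair $(U_1,\xi_1)$ has density $\ell_1\Lambda_*$ relative to the reference null. Integrating $\varrho$ over $S$ first shows that the moment is at most $e^{F_2}$.
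\item By Lemma~\ref{lem:sant}, the moment is at most $C^\nu$.
\end{enumerate}
Apply \eqref{eq:ent} to each of these terms, conditionally on $\theta$ for the third. With \eqref{eq:hS},
\[
\E_{\hat Q}\log\hat\Lambda\le5\,\KL(\hat Q\|\hat P)+\hat D+F_2-\cE+C_{j,\delta}\,\nu,
\]
which proves \eqref{eq:edge}. Combining \eqref{eq:split}, \eqref{eq:sep} and \eqref{eq:edge},
\begin{equation}\label{eq:listlow}
\E_0(\Lambda^+_{\mathcal A})^s\ge\Omega\,e^{-\Gamma_s-o_*(K)}.
\end{equation}

\medskip
\emph{Step 4: Fixed sizes.} Let $k$ be the number of lists and $q$ the number of $Y$'s and lists together. Let $q+\Delta$ be the number of $X$'s. Condition on these counts as in \eqref{eq:mix}, and write $A^+(q+\Delta,q,k)$ for the conditional Hellinger transform. Under the null, each value of $\Delta$ has probability at most $C/\sqrt n$. Under $P$, $\Delta$ is Poisson with mean $b(n-m)$. So the total weight is at most $C\Omega$.

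The values $\Delta>n-m$ are negligible in \eqref{eq:listlow}. If $n-m=O(K)$, they are excluded by $\mathcal A$. Otherwise their weight is at most $C\Omega e^{-c(n-m)}$. The counts violating $(1-5\delta)m\le q\le m$ or $k\le2\delta m$ have weight at most $e^{-c_\delta m}$, which is also negligible. Adding independent $X$'s increases $A^+$. Hence for some such $q,k$, and $p=q+n-m$,
\begin{equation}\label{eq:Aplus}
A^+(p,q,k)\ge e^{-\Gamma_s-o_*(K)}.
\end{equation}

\medskip
\emph{Step 5: Removing the lists.} Given the data, let $H(l_1,\dots,l_k)$ be $\bL_{p,q}$ evaluated with entry $l_i$ chosen from the $i$-th list. Let $\|\cdot\|_t$ refer to the uniform measure on $[j]^k$. Then
\[
A^+(p,q,k)=\E_0\|H\|_1^s,\qquad A(p,q)=\E_0\|H\|_s^s .
\]
By Lemma~\ref{lem:deg}, $H=G+G'$, where $G$ has degree at most $d$ on $[j]^k$ and $\E_0\|G'\|_1\le e^{CK}R^{-d-1}$. Hypercontractivity on finite product spaces~\cite[Chapter 10]{OD} gives $\|G\|_4\le C_j^d\|G\|_2$. By H\"older's inequality, $\|G\|_1^s\le C_j^d\|G\|_s^s$ with a new constant $C_j\ge2$. Therefore
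\[
\|H\|_1^s\le C_j^d\big(\|H\|_s^s+2\|G'\|_1^s\big).
\]
Given $\eps>0$, take $d=\lfloor\eps K/\log C_j\rfloor$. Take $R=R(\eps,j)$ so large that $(e^{CK}R^{-d-1})^s\le e^{-K/\eps}$. For $2\delta\le\delta_0$, Lemma~\ref{lem:mono} then gives
\[
A^+(p,q,k)\le e^{\eps K}\big(e^{C\delta D}A(n,m)+2e^{-K/\eps}\big).
\]
Since $\Gamma_s=O(K)$ and $\eps$ is arbitrary, \eqref{eq:Aplus} yields $A(n,m)\ge e^{-\Gamma_s-o(K)}$. \qed

\section{Proof of upper bounds}\label{sec:up}

It remains to show that $A(n,m)\le e^{-\Gamma_s+o(K)}$ when $\alpha\to1$ and $K\to\infty$. We work in the standard model. The test combines the likelihood ratio of a noisy copy of the data with the soft linear statistics, which are nearly constant under the alternative.

Obtain $\eta'$ from $\eta$ by deleting each point with probability $\delta$ and adding an independent Poisson process of intensity $\delta\mu$. Then $\eta'$ follows the model $w'=(1-\delta)^2w$. Denote its likelihood ratio by $\Lambda'$. Let $f=(f_i)_{i\text{ soft}}$ and $g=(f_i/\sqrt{\gamma_i})_{i\text{ soft}}$. With $\zeta$ an independent standard Gaussian vector, put
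\[
Z=\sum_{x\in\eta}g(x)-\int g+\zeta\in\mathbb R^\nu .
\]
For any function $u$,
\begin{equation}\label{eq:kill}
|(u,(W-\tilde W)u)|\le\int\kappa u^2\le(u,(I+\tilde W)u),
\end{equation}
because $w-\tilde w$ has row integrals $\kappa$, and $\tilde w$ has row integrals at most $1-\kappa$.

Under the alternative, $Z-\zeta$ is a centered compound Poisson vector. Its jumps have norm at most $16$, by Lemma~\ref{lem:spec}(d). Its total variance is $\sum_i(f_i,(I+W)f_i)/\gamma_i\le2\nu$, by \eqref{eq:kill}. Let $\mathcal I$ be the corresponding function from Lemma~\ref{lem:sant}.

Under the null, the deleted points form a Poisson process of intensity $\delta\mu$, independent of the kept and added points. By Fourier inversion, the conditional density of $Z$ given the kept and added points is at most
\[
e^{-\cE}\int_{\mathbb R^\nu}\exp\Big\{-\frac12\sum_i\gamma_it_i^2-\delta\int(1-\cos(t\cdot f))\,d\mu\Big\}\,dt .
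\]
By \eqref{eq:kill} and Lemma~\ref{lem:spec}(d), $\sum_i\gamma_it_i^2\ge\frac14\int|f|^2(t\cdot f)^2$. So the integrand is at most $\prod_xH_x(t\cdot n_x)^{c_x}$. Here $x$ ranges over the points with $f(x)\ne0$, and
\[
n_x=\frac{f(x)}{|f(x)|},\qquad c_x=|f(x)|^2\mu(\{x\}),\qquad H_x(u)=\exp\Big\{-\frac{|f(x)|^2u^2}8-\delta\,\frac{1-\cos(|f(x)|u)}{|f(x)|^2}\Big\}.
\]
We have $\sum_xc_xn_xn_x^\top=I$. Under this condition, the geometric Brascamp--Lieb inequality~\cite{Ball} bounds the integral of the product by $\prod_x(\int_{\mathbb R}H_x)^{c_x}$. Summing over the periods of the cosine gives $\int_{\mathbb R}H_x\le C/\sqrt\delta$, and $\sum_xc_x=\nu$. Thus the conditional density is at most $C_\delta^\nu e^{-\cE}$.

Take $\Psi=\Lambda'(\eta')^{1-\eps}e^{-\eps\mathcal I(Z)}$. The density bound, Lemma~\ref{lem:sant} and H\"older's inequality give
\begin{align*}
\E_0\Psi^s&\le e^{-(1-\eps)F(w')}\,C_\delta^\nu e^{-\cE}\int_{\mathbb R^\nu}e^{-s\eps\mathcal I}\le C_{\eps,\delta}^\nu\,e^{-(1-\eps)F(w')-\cE},\\
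\E_w\Psi^{s-1}&\le e^{-(1-\eps)F(w')}\big(\E_we^{(1-s)\mathcal I(Z)}\big)^\eps\le C^\nu e^{-(1-\eps)F(w')}.
\end{align*}
Again by H\"older's inequality, $e^{-F(w)}\le(\E_0\Psi^s)^{1-s}(\E_w\Psi^{s-1})^s$. Use \eqref{eq:bulk} and \eqref{eq:split}, and let $\delta,\eps\to0$. This gives
\[
e^{-F(w)}\le\Omega\,e^{-\Gamma_s+o(K)}.
\]

Finally, put $\Delta_0=n-m$. In \eqref{eq:mix}, keep the terms with $0\le q-m\le\sqrt m$ and $0\le p-q-\Delta_0\le\sqrt{\Delta_0}$. There are $N\asymp\sqrt{n(1+\Delta_0)}$ of them, and each has $\pi_0\asymp1/n$ and $\pi_1\asymp1/N$. Their total weight is therefore at least $c\Omega$. By Lemma~\ref{lem:mono}, each satisfies $A(p,q)\ge e^{-CD/\sqrt m}A(n,m)$. Hence $A(n,m)\le e^{-\Gamma_s+o(K)}$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Discussion and open problems}\label{sec:disc}

Under the Lindeberg condition, formula \eqref{eq:Gamma} accounts for three sources of evidence: Gaussian fluctuations of the empirical measures, rare pairs with $L\gtrsim n$, and near-conservation laws coming from singular values close to $1$. Three questions remain.
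\begin{itemize}
\item \emph{Beyond the Lindeberg condition.} We do not determine the constant when \eqref{eq:L} fails. This includes fixed laws with a singular part, and models in which typical records have a bounded number of plausible partners, as in~\cite{FWY}. By Remark~\ref{rem:L}, a different formula is needed there.
\item \emph{Efficient tests.} Our upper bound uses a monomer--dimer partition function. Can a test running in time $O(nm)$ attain the same exponent?
\item \emph{Rates.} The proof passes to subsequences and gives no rate for the term $o(K)$.
\end{itemize}

\appendix
\section{Auxiliary lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:spec}]
(a) We have $\int\tilde w(x,y)^2d\mu(y)\le\kappa(x)$, so $\sum_i\sigma_i^2\le D$. Testing on constants gives the lower bound on $\sigma_0$. By Jensen's inequality, the row and column means of $\tilde L$ are at most $n/(n+1)$, which gives the upper bound.

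(b) Since $|\tilde L-L/2|\le L/2$, we have $\|\tilde\cL u\|\le\frac12(\|\cL u\|+\|u\|)$. Both claims follow.

(c) The Cauchy--Schwarz inequality gives $\|(W-\tilde W)u\|^2\le\int\kappa u^2$. Hence $\|(W-\tilde W)\tilde W\|_\HS^2\le\int\kappa^2=V$. Now telescope.

(d) The first claim is Bessel's inequality for $\tilde w(x,\cdot)$. For the second, consider the Dirichlet form $\mathcal D(u)=(u,(I-\tilde W)u)\ge\int\kappa u^2$. We show that $(\tilde Wu)(x)^2\le16\mathcal D(u)$. Replacing $u$ by $|u|$, assume $u\ge0$. Put $t=(\tilde Wu)(x)$ and $B=\{u>t/2\}$.

If $\int_B\kappa\ge1/4$, then $\mathcal D(u)\ge t^2/16$. Otherwise $\tilde W$ restricted to $B$ has Hilbert--Schmidt norm at most $1/2$. Then $u'=(u-t/2)_+$ satisfies $\mathcal D(u)\ge\mathcal D(u')\ge\frac12\|u'\|^2$, while $t/2\le(\tilde Wu')(x)\le\|u'\|$. This proves the inequality. Changing signs on $\cY$ gives the same inequality for $I+\tilde W$. Optimizing over the span of the $f_i$ yields $\sum_i\sigma_i^2f_i(x)^2/\gamma_i\le16$.

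(e) At most $4D$ indices have $\sigma_i\ge1/2$, and there are none unless $\alpha\ge1/4$. Integrating (d) gives $\sum_{\sigma_i\ge1/2}1/\gamma_i\le Cm$. By concavity of the logarithm, $K\le C(1+D)\log(Cm/(1+D))$. Since $D\le m$, this gives $K=O(m)$. Then $D^2\le mV=o(m^2)$, and the same bound gives $K=o(m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Monotonicity is data processing. Expand $\bL_{p,q}$ along its last column, and bound $L$ below by $\tilde L$ in that column. Put $d=\frac1p\sum_i\tilde L(X_i,Y_q)$. Concavity and symmetry give
\[
A(p,q)\ge\E_0\big[d^{s-1}\tilde L(X_p,Y_q)\,\bL_{p-1,q-1}^s\big].
\]
Given the other variables, $\E\tilde L(X_p,Y_q)=1-D/m$ and $\E[\tilde L(X_p,Y_q)d]\le1+\E_\sQ\tilde L^2/p\le1+2D/m$. Now use $d^{s-1}\ge2-s-(1-s)d$.
\end{proof}

\begin{lemma}\label{lem:persp}
For $b,\eps\in(0,1)$, $r\ge b$ and $d>0$, we have $(1-\eps)\Phi(r)\le d\,\Phi(r/d)+C_\eps b^{s-1}\psi(d-1)$.
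\end{lemma}
\begin{proof}
If $d>2$, then $\Phi(r)-d\Phi(r/d)\le d+r^sd^{1-s}\le\eps\Phi(r)+C_\eps d$, because $r\le C(1+\Phi(r))$.

If $d\le2$, convexity in $d$ gives $\Phi(r)-d\Phi(r/d)\le|d-1|\,|\chi(r)|$, where $\chi(r)=(2-s)r^{s-1}-(1-s)r^s-1$. For $r$ above a constant depending on $\eps$, we have $|\chi|\le\eps\Phi$. For the other $r\ge b$, we have $\chi^2\le C_\eps b^{s-1}\Phi$, since $\chi(1)=0$. The AM--GM inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:exp}
The variable $N=\int\psi(I_x)\,d\mu(x)$ satisfies $\E_0e^{cN}\le e^{CD(w)}$.
\end{lemma}
\begin{proof}
We have $\psi(u)\le u\psi'(u)$, $\psi'^2\le2\psi$ and $|\psi'|,|\psi''|\le1$. Hence $|\nabla_yN|\le\min\{1,(W|\psi'(I_\cdot)|)(y)+3\kappa(y)\}$. For $0\le t\le1$, Mecke's formula gives
\[
\E_0[Ne^{tN}]\le\int\E_0[I_x\psi'(I_x)e^{tN}]=\iint w(x,y)\,\E_0\nabla_y\big(\psi'(I_x)e^{tN}\big)\le C\,\E_0\big[(D(w)+tN)e^{tN}\big].
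\]
For $t\le c$ this means $\partial_t\log\E_0e^{tN}\le CD(w)$.
\end{proof}

\begin{lemma}\label{lem:second}
In a Poisson model with $\|W\|<1$, we have $\E_0\Lambda^2=\det(I-W^2)^{-1/2}$.
\end{lemma}
\begin{proof}
The functionals $G_u=e^{-\int u}\prod_{x\in\eta}(1+u(x))$ satisfy $\E_0G_uG_{u'}=e^{(u,u')}$ and $\E_wG_u=e^{(u,Wu)/2}$. The functions $e^{(u,\zeta)-\|u\|^2/2}$ satisfy the same identities under $N(0,I)$ and $N(0,I+W)$. Both families have dense span, so they define an isometry of $L_2$ spaces. The image of the Gaussian likelihood ratio has the same generating function as $\Lambda$, and so equals $\Lambda$. The Gaussian second moment is $\det(I-W^2)^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:sant}
Let $g$ take values in $\mathbb R^\nu$, with $|g|\le16$ and $\int|g|^2d\mu'\le2\nu$. There is a function $\mathcal I\ge0$ on $\mathbb R^\nu$ such that $\int e^{-\eps\mathcal I}\le(C/\eps)^\nu$ for $0<\eps\le1$, and such that the following holds. Let $Z$ be the centered sum of $g$ over a Poisson process with intensity at most $\mu'$, plus an independent standard Gaussian vector. Then $\E e^{(1-\eps)\mathcal I(Z)}\le(C/\eps)^\nu$.
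\end{lemma}
\begin{proof}
Let $\mathcal I$ be the Legendre transform of $H(t)=|t|^2/2+2\int(\cosh(t\cdot g)-1)\,d\mu'$. The Gaussian density at $u$ is at most $e^{|t|^2/2-t\cdot u}$ for every $t$. So the density of $Z$ is at most $e^{-\mathcal I}$, and the second claim follows from the first.

The Gaussian mean of $H$ is at most $C\nu$, so $\int e^{-\eps H}\ge e^{-C\nu}$ by Jensen's inequality. Ball's functional Santal\'o inequality (see~\cite{AKM}) states that $\int e^{-G}\int e^{-G^*}\le(2\pi)^\nu$ for even convex $G$ with Legendre transform $G^*$. Take $G=\eps H$, for which $G^*=\eps\mathcal I(\cdot/\eps)$.
\end{proof}

\section{Proof of Corollaries~\ref{cor:risk}, \ref{cor:fixed} and~\ref{cor:gauss}}

\begin{proof}[Proof of Corollary~\ref{cor:risk}]
Recall that $\sR=\E_0\min(1,\bL)$.

(a) The function $\Gamma_s+\frac{s(1-s)}2\alpha$ is concave and nonnegative in $s$, and its second derivative is $O(K)$ locally uniformly. Along a subsequence, $\Gamma_s/K$ therefore converges to a positive, concave, differentiable function $G$ on $(0,1)$, and $\sup_s\Gamma_s/K\to\sup G$. Since $\sR\le A_s$, we have $\liminf K^{-1}\log(1/\sR)\ge\sup G$.

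Under the law proportional to $\bL^s\PP_0$, Theorem~\ref{thm:main} and Chernoff's bound show that $K^{-1}\log\bL\to-G'(s)$ in probability. The mean of $\min(\bL^{-s},\bL^{1-s})$ under this law is $\sR/A_s$. Hence
\[
\limsup K^{-1}\log(1/\sR)\le G(s)+\max\{-sG'(s),(1-s)G'(s)\}.
\]
Choose $s$ with $G'(s)=0$. If there is none, let $s\to1$ when $G'>0$ and $s\to0$ when $G'<0$. By concavity the last term tends to $0$.

(b) The functions $s\mapsto\E_0\bL^s$ are analytic and bounded by $1$ on the strip, so they converge there by Vitali's theorem. Now use $\min(1,x)=\frac1{2\pi}\int x^{1/2+\mathrm it}(1/4+t^2)^{-1}dt$ and dominated convergence. The limit is positive because $\sR\ge A_{1/2}^2/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
(a) Here $D=O(1)$, and $V\to0$ by \eqref{eq:V}. The singular functions for the value $1$ are those with $u(X)=u'(Y)$ a.s. They form the $L_2$ space of a $\sigma$-field. This space is finite-dimensional, so they are bounded. Testing $\tilde\cL$ on them gives $\gamma_r=O(1/n)$. By Lemma~\ref{lem:spec}, $\gamma_1\ge c/n$ and $\gamma_{r+1}\ge c$. So $\Gamma_s=\frac{(1-s)r}2\log n+O(1)$.

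(b) Let $L_0=2xy/(x+y)^3$. Then $L-L_0$ is bounded and $L\le C/(x+y)$. Direct integration gives $n\,\E_\sQ[L\min(1,L/n)^2]=O(1)$ and $\|\tilde L-L_0\mathbf 1_{[1/n,1]^2}\|=O(1)$. By the first bound, $V=O(1)$ and $\Gamma_s=\sum_{i\ge1}g_s(\sigma_i)+O(1)$.

In logarithmic coordinates, $L_0$ acts as convolution with $\frac14\operatorname{sech}^3(u/2)$. Its Fourier transform is $\lambda(t)=\pi(1/4+t^2)/\cosh\pi t\le\pi/4$. So $\cL$ has essential norm below $1$. Since $L>0$, it follows that $\lambda_1<1$, and $\sigma_1$ stays away from $1$. The Szeg\H{o} theorem for truncated convolutions~\cite{Kac} gives $\sum_i\sigma_i^{2l}\sim\frac{\log n}{2\pi}\int(\alpha_0\lambda^2)^l$ for each $l\ge1$. Summing the power series of $g_s$ and applying Corollary~\ref{cor:risk} proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
The singular values of $\cL$ are $\rho^k$, with multiplicity $\binom{k+d-1}{d-1}$. For $p\ge1$ with $(p-1)\rho<1$,
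\[
\E_\sQ L^p=\big[(1-\rho^2)^{p-1}(1-(p-1)^2\rho^2)\big]^{-d/2}.
\]

In (a), in (b), and in (c) with $\theta<2/3$, this gives $\E_\sQ L^{2+\eps}=o(n^\eps\E_\sQ L^2)$. Here $\eps=(1-\rho)/2$ in (a), and $\eps$ is a small constant otherwise. Hence $\E_\sQ[L^2\min(1,L/n)]=o(\E_\sQ L^2)$. It follows that
\[
V=o(D),\qquad\|L-\tilde L\|^2=o(D),\qquad nm\,\E_\sQ\phi_s(L/n)\sim\tfrac{s(1-s)}2\alpha\,\E_\sQ L^2 .
\]
By Lemma~\ref{lem:spec}(b), the indices $i\ge1$ with $\lambda_i>1-\beta$ contribute $O(\beta\log(1/\beta)D)$ to both $\sum h_s(\sigma_i)$ and $\sum h_s(\sqrt\alpha\lambda_i)$. The Hoffman--Wielandt inequality handles the other indices. Thus $\Gamma_s=\sum_{i\ge1}g_s(\sqrt\alpha\lambda_i)+o(D)$.

In (a) this is a Riemann sum. In the other two cases $\rho\to0$, so it equals $\frac{s(1-s)}2\alpha((1-\rho^2)^{-d}-1)+o(D)$. In (b), the limit of $e^{-\Gamma_s}$ is the Hellinger transform of a Gaussian shift by $\sqrt{\alpha_0(e^c-1)}$. Corollary~\ref{cor:risk} applies in all three cases.

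Now let $2/3<\theta<2$, and fix $\eps>0$ with $(1+\eps)\theta<2$. Given $X=x$ with $|x|^2\le(1+\eps)d$, the variable $\log L$ has mean at most $(1+\eps+o(1))\rho^2d/2$ and variance $O(\log n)$ under $\sP_{X,Y}$. So $\kappa\to0$ uniformly on such $x$, and likewise in $y$. The other values have probability $e^{-cd}=o(1/n)$. Hence $V=o(1+D)$. Lemma~\ref{lem:spec}(c) gives $\sum_i\sigma_i^4\le C(1+\rho^2D+V)$, and $\sigma_1\le(1+\rho)/2$. Therefore $\Gamma_s=nm\,\E_\sQ\phi_s(L/n)+o(D)+O(1)$.

Choose $p_n$ so that $\log(L/n)$ is centered under the law proportional to $L^{p_n}\sQ$. The moment formula gives $p_n\to p\in(1,2)$. Under this law, $\log L$ is a Gaussian quadratic form with variance $\varsigma^2\sim\rho^2d\to\infty$. Its characteristic function has modulus at most $(1+c\rho^2t^2)^{-d/2}$. By Fourier inversion, the density of $\log(L/n)$ is $O(1/\varsigma)$ everywhere, and it is $(1+o(1))/(\sqrt{2\pi}\varsigma)$ locally uniformly. Undoing the tilt and using dominated convergence,
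\[
\frac{\E_\sQ\phi_s(L/n)}{\sQ\{L>n\}}\to p\int_0^\infty\phi_s(u)u^{-p-1}du=\frac{s(1-s)}{p-1}\,\mathrm B(2-p,p-s).
\]
Moreover, $\sQ\{L>n\}=n^{-p+o(1)}\E_\sQ L^{p_n}=n^{-\theta p^2/2+o(1)}$. Corollary~\ref{cor:risk}(a) completes the proof.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AKM} S.~Artstein-Avidan, B.~Klartag and V.~Milman. The Santal\'o point of a function, and a functional form of the Santal\'o inequality. \emph{Mathematika} 51, 2004.
\bibitem{BH} Z.~Bai and T.~Hsing. The broken sample problem. \emph{Probab. Theory Related Fields} 131, 2005.
\bibitem{Ball} K.~Ball. Volumes of sections of cubes and related problems. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1376, 1989.
\bibitem{CG} Z.~Chen and Y.~Gu. Fast sampling of $b$-matchings and $b$-edge covers. \emph{SODA}, 2024.
\bibitem{DFG} M.~H. DeGroot, P.~I. Feder and P.~K. Goel. Matchmaking. \emph{Ann. Math. Statist.} 42, 1971.
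\bibitem{EH} D.~Elimelech and W.~Huleihel. Phase transitions in the detection of correlated databases. \emph{ICML}, 2023.
\bibitem{FWY} Z.~Fan, T.~L.~H. Wee and K.~Y. Yang. Bayesian inference of planted matchings: Local posterior approximation and infinite-volume limit. arXiv:2603.08542.
\bibitem{GWX} S.~Gong, Y.~Wu and J.~Xu. The broken-sample problem revisited II: Detecting hidden linear dependencies. arXiv:2611.29186.
\bibitem{HNW} Y.~Han and J.~Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
\bibitem{HLP} Z.~Harchaoui, L.~Liu and S.~Pal. Asymptotics of discrete Schr\"odinger bridges via chaos decomposition. \emph{Bernoulli} 30, 2024.
\bibitem{HL} O.~J. Heilmann and E.~H. Lieb. Theory of monomer-dimer systems. \emph{Comm. Math. Phys.} 25, 1972.
\bibitem{Ing} Yu.~I. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6, 1997.
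\bibitem{JWX} S.~Jiao, Y.~Wu and J.~Xu. The broken sample problem revisited: Proof of a conjecture by Bai-Hsing and high-dimensional extensions. arXiv:2503.14619.
\bibitem{KN} Zeynep K and B.~Nazer. Detecting correlated Gaussian databases. arXiv:2206.12011.
\bibitem{Kac} M.~Kac. Toeplitz matrices, translation kernels and a related problem in probability theory. \emph{Duke Math. J.} 21, 1954.
\bibitem{McC} P.~McCullagh. An asymptotic approximation for the permanent of a doubly stochastic matrix. arXiv:1205.5723.
\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{PH} V.~Paslev and W.~Huleihel. Testing dependency of unlabeled databases. arXiv:2311.05874.
\bibitem{RV} M.~Rudelson and R.~Vershynin. Small ball probabilities for linear images of high-dimensional distributions. \emph{Int. Math. Res. Not.}, 2015.
\bibitem{Tam} R.~Tamir. On correlation detection and alignment recovery of Gaussian databases. arXiv:2211.01069.
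\bibitem{Wu} L.~Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} 118, 2000.
\end{thebibliography}

\end{document}
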